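\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\rt}{\widetilde r}
\newcommand{\str}[1]{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}

\title{Domino-stability and the Gorenstein property of collections of cells}
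\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Navarra, Qureshi and Rinaldo proved that the switching rook polynomial of a collection of cells $\cP$ is palindromic exactly when $\cP$ is domino-stable, and conjectured that the coordinate ring $K[\cP]$ is then Gorenstein. We determine all $\cP$ for which $K[\cP]$ is Gorenstein: they are the domino-stable collections whose ideal of inner $2$-minors has height $|\cP|$. The height condition alone is equivalent to the Cohen--Macaulay property. It holds when $\cP$ has at most one hole, and in that case we also prove that the $h$-polynomial is the switching rook polynomial. A domino-stable polyomino with two holes shows that the Gorenstein conjecture, the height conjecture and the switching rook polynomial conjecture all fail in general.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cP$ be a finite collection of cells and $K$ a field. The inner $2$-minors of $\cP$ generate an ideal $I_\cP$, introduced in \cite{Q}, whose quotient is the \emph{coordinate ring} $K[\cP]$. The \emph{switching rook polynomial} $\rt_\cP(t)$ counts non-attacking rook configurations on $\cP$ up to switches inside rectangles of $\cP$. Its degree is the \emph{rook number} $r(\cP)$.

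Navarra, Qureshi and Rinaldo \cite[Theorem~4.4]{NQR} proved that $\rt_\cP(t)$ is palindromic if and only if $\cP$ is \emph{domino-stable}. They deduced that domino-stability characterizes the Gorenstein property, provided that $K[\cP]$ is a Cohen--Macaulay domain with $h$-polynomial $\rt_\cP(t)$ \cite[Corollary~5.1]{NQR}. Three conjectures surround this result.
\begin{itemize}
\item[(G)] If $\cP$ is domino-stable, then $K[\cP]$ is Gorenstein \cite[Conjecture~5.2]{NQR}.
\item[(R)] The $h$-polynomial $h_{K[\cP]}(t)$ equals $\rt_\cP(t)$. This is \cite[Conjecture~3.2]{QRR} for simple polyominoes; see \cite[Conjecture~4.9]{JN} and \cite{NQR2,WG} for the general form.
\item[(H)] The height of $I_\cP$ is the number $|\cP|$ of cells \cite[Conjecture~3.7]{DN}.
\end{itemize}
We settle all three. Our main result is a Gorenstein criterion for arbitrary collections of cells.

\begin{Main}[Theorems~\ref{thm:CM} and~\ref{thm:Gor}]\label{A}
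Let $\cP$ be a collection of cells. The ring $K[\cP]$ is Cohen--Macaulay if and only if $\hgt I_\cP=|\cP|$, and in that case $\reg K[\cP]=r(\cP)$. Moreover, the following are equivalent:
\begin{enumerate}
\item $K[\cP]$ is Gorenstein;
\item $\cP$ is domino-stable and $\hgt I_\cP=|\cP|$;
\item $\rt_\cP(t)$ is palindromic and $\hgt I_\cP=|\cP|$.
\end{enumerate}
\end{Main}

The height has a combinatorial formula (Proposition~\ref{prop:dim}), so these conditions do not depend on $K$. The next two results show exactly how many holes are needed for the conjectures to fail.

\begin{Main}[Theorem~\ref{thm:onehole}]\label{B}
If every weakly connected component of $\cP$ has at most one hole, then $K[\cP]$ is Cohen--Macaulay and {\rm(G)}, {\rm(R)}, {\rm(H)} hold for $\cP$.
\end{Main}

\begin{Main}[Theorem~\ref{thm:example}]\label{C}
There is a domino-stable polyomino with $36$ cells and two holes for which $K[\cP]$ is not Cohen--Macaulay and {\rm(G)}, {\rm(R)}, {\rm(H)} all fail.
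\end{Main}

Conjecture (R) was known for simple thin polyominoes \cite{RR}, parallelogram polyominoes \cite{QRR}, frames \cite{JN} and closed paths \cite{CJN,CNU}, among other families. It was checked by computer for collections with at most $10$ cells and polyominoes with at most $12$ cells \cite{NQR2}. Recently Wang and Guo \cite{WG} proved it when the inner $2$-minors form a Gr\"obner basis for one of two lexicographic orders. Theorem~\ref{B} includes all simple polyominoes, and hence the original conjecture of \cite{QRR}. Their rings were already known to be Cohen--Macaulay domains \cite{QSS}. Herzog, Hibi and Moradi \cite{HHM} proved (H) for unmixed ideals, and Theorem~\ref{A} contains a strong converse. It also answers the regularity question \cite[Question~4.6]{RR} whenever $K[\cP]$ is Cohen--Macaulay.

We use no Gr\"obner bases. Instead we obtain $K[\cP]$ by pushing forward a Koszul complex from a vector bundle over a tower of projective lines. This follows the geometric technique of Kempf, Lascoux and Weyman \cite{W}, and the tower is a toric quiver variety of the kind studied in \cite{CS}. Duality bounds the length of the resulting complex, which forces it to be acyclic when $\hgt I_\cP=|\cP|$. It also describes the canonical module by configurations of points, and this module is cyclic exactly when $\cP$ is domino-stable.

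Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:CM} constructs the complex, and Section~\ref{sec:Gor} completes the proof of Theorem~\ref{A}. Section~\ref{sec:hole} proves Theorem~\ref{B}. Section~\ref{sec:example} contains the counterexample and the questions that remain.

\section{Collections of cells, switches and domino-stability}\label{sec:prelim}

\subsection{Grid complexes}
We identify a collection of cells with the union of its closed unit squares. More generally, a \emph{grid complex} is a finite union $X\subset\RR^2$ of vertices, closed unit edges and closed cells of the lattice $\ZZ^2$, or of a translate of it. Write $V(X)$ for its set of vertices and $c(X)$ for its number of cells. A \emph{rectangle} is a product of two closed intervals, possibly degenerate. The \emph{holes} of $X$ are the bounded components of $\RR^2\setminus X$. The topological components of a collection of cells are its weakly connected components.

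The ideal $I_X\subset K[x_{i,a}:(i,a)\in V(X)]$ is generated by the inner $2$-minors
\[
x_{i,a}x_{k,b}-x_{i,b}x_{k,a},\qquad [i,k]\times[a,b]\subseteq X,
\]
and $K[X]$ is the quotient ring. We say that $X$ has \emph{expected height} if $\hgt I_X=c(X)$.

A \emph{vertical fibre} is a connected component of $X\cap(\{\xi\}\times\RR)$ with $\xi\in\frac12\ZZ$. We call it a \emph{line} if $\xi\in\ZZ$ and a \emph{column} otherwise. For a collection of cells, the lines are the maximal vertical edge intervals, and each column of cells is represented by its midline. Horizontal fibres are defined likewise, and are either \emph{horizontal lines} or \emph{rows}.

A \emph{strip} of \emph{height} $b-a$ is a rectangle $[i,k]\times[a,b]\subseteq X$ with lattice corners that cannot be widened inside $X$. Strips of height $0$ are horizontal lines. We identify strips of height $1$ with rows, their midlines. A vertical segment $\sigma\subseteq X$ with endpoints at integer heights lies in a unique strip $\str\sigma$ of the same height. A vertical fibre \emph{crosses} a strip $O$ if it contains a segment $\sigma$ with $\str\sigma=O$.

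Let $\ell$ and $\rho$ be the numbers of lines and rows. If $X$ has $E$ vertical unit edges, then $\ell=|V(X)|-E$ and $\rho=E-c(X)$. Hence
\[
\delta:=\ell+\rho=|V(X)|-c(X),
\]
and expected height means $\dim K[X]=\delta$.

\subsection{Switches}
A \emph{configuration} is a finite multiset of points of $X\cap(\frac12\ZZ)^2$. A \emph{switch} replaces two points $(\xi,\eta),(\xi',\eta')$ by $(\xi,\eta'),(\xi',\eta)$, provided the rectangle they span lies in $X$. Switches generate an equivalence relation, whose classes we simply call \emph{classes}. The number of points on any given vertical or horizontal fibre is constant on a class.

The classes of configurations of vertices form a monomial basis of $K[X]$. A \emph{rook configuration} on $\cP$ is a configuration of centres of cells with at most one point on each row and each column. The coefficient of $t^k$ in $\rt_\cP(t)$ is the number of classes of rook configurations with $k$ points.

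\subsection{Domino-stability}
For a maximal rectangle of cells $\cB$ of $\cP$, let $\overline\cB$ be the set of its cells that lie in no other maximal rectangle. Following \cite[Definition~2.3]{NQR}, $\cP$ is \emph{domino-stable} if every $\cB$ satisfies the following.
\begin{enumerate}
\item If $\overline\cB\ne\emptyset$, then $\overline\cB$ meets equally many rows and columns, that is, it glues to a square.
\item If $\overline\cB=\emptyset$, then the row and the column of each cell of $\cB$ meet unique sets $\overline{\cB'}$ and $\overline{\cB''}$, respectively, and $\cB'\ne\cB''$.
\end{enumerate}
For a cell $C$, let $R(C)$ be the rectangle with the horizontal extent of the row of $C$ and the vertical extent of its column. Call $C$ \emph{single} if $R(C)\subseteq\cP$. The following reformulation is implicit in \cite[Sections~3 and~4]{NQR}.

\begin{Lemma}\label{lem:stable}
A collection $\cP$ is domino-stable if and only if some rook configuration on single cells meets every row and every column.
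\end{Lemma}

\begin{proof}
A row $H$ lies in a unique maximal rectangle $\cB(H)$, and a column $V$ in a unique one $\cB(V)$. Every rectangle of $\cP$ containing $C$ lies in $R(C)$. So the cell $C$ in row $H$ and column $V$ is single if and only if $\cB(H)=\cB(V)$, and this holds if and only if $C$ lies in only one maximal rectangle. Thus $\overline\cB$ consists of the intersections of the rows with $\cB(H)=\cB$ and the columns with $\cB(V)=\cB$. The required configuration therefore exists exactly when, for every $\cB$, there are equally many such rows and columns.

Assume domino-stability. If $\overline\cB\neq\emptyset$, the two numbers agree by (1). If $\overline\cB=\emptyset$, both are zero by (2), because a row or column contained in $\cB$ cannot meet $\overline{\cB'}$ for $\cB'\ne\cB$.

Conversely, assume the numbers always agree. Then (1) holds. Every row $H$ meets $\overline{\cB(H)}$ and no other such set, and likewise for columns. The cells in (2) are not single, so (2) follows.
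\end{proof}

\section{Expected height implies the Cohen--Macaulay property}\label{sec:CM}

Fix a grid complex $X$. For a strip $O$ of positive height, let $O^-$ and $O^+$ be the strips obtained by removing its top and its bottom unit layer, respectively, and widening as far as possible. If $O$ has height at least $2$, put $O^\circ=(O^-)^+=(O^+)^-$.

Let $C$ be the polynomial ring with variables $\alpha_O,\beta_O$ for the strips of positive height. Grade it by the free abelian group with basis $e_O$, indexed by the same strips:
\[
\deg\alpha_O=e_O-e_{O^-},\qquad \deg\beta_O=e_O-e_{O^+}.
\]
Here $e_O=0$ for strips of height $0$. For a vertical fibre $L$, write $e_L=e_{\str L}$. For each strip of height at least $2$, put
\[
q_O=\alpha_O\beta_{O^-}-\beta_O\alpha_{O^+},\qquad \deg q_O=e_O-e_{O^\circ}.
\]
Let $Q$ be the ideal generated by the $q_O$, and let $\KK$ be their Koszul complex over $C$.

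\begin{Lemma}\label{lem:flow}
Let $D$ be a finite multiset of vertical fibres, $F$ a set of rows, and $n=\sum_{L\in D}e_L-\sum_{H\in F}e_H$. Then $(C/Q)_n$ has a monomial basis indexed by the classes of configurations such that:
\begin{itemize}
\item the number of points on each vertical fibre is its multiplicity in $D$;
\item each row in $F$ carries exactly one point, and all other points have integer height.
\end{itemize}
Multiplication of monomials corresponds to union of configurations.
\end{Lemma}

\begin{proof}
View $\alpha_O$ and $\beta_O$ as arrows $O\to O^-$ and $O\to O^+$ of an acyclic quiver. A monomial of degree $n$ is a nonnegative integer flow. It decomposes into paths, possibly trivial, with one starting at $\str L$ for each $L\in D$. One path ends at each $H\in F$, and the others end at strips of height $0$. A path from $\str L$ shrinks $L$ one unit at a time to a unit edge or a vertex. Record the midpoint of that edge, or that vertex. Every configuration in the statement arises in this way.

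Two paths from $\str L$ recording the same point differ by commuting steps $\alpha$ and $\beta$, hence by the relations $q_O$. So a configuration determines a monomial modulo $Q$. Suppose two of its points are switched. The smallest rectangle with integer vertical extent containing both lies in $X$, hence in a strip $O$ of the same height. Route both paths through $O$. The switch then exchanges their tails, which does not change the monomial.

Conversely, a decomposition of a flow amounts to matching the incoming and outgoing units at each node, including starts and ends. Two decompositions therefore differ by exchanges of tails at common nodes $O$. Such an exchange is a switch inside $O$, or has no effect. Finally, a monomial divisible by a term of $q_O$ has a decomposition in which these two arrows are consecutive on one path, and replacing the term by the other one leaves the configuration unchanged. We have obtained mutually inverse maps between classes and monomials modulo $Q$.
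\end{proof}

For a vector $m=(m_L)$ of nonnegative integers indexed by the lines, put $e(m)=\sum m_Le_L$ and $|m|=\sum m_L$. Define
\[
\kappa=\sum_{\text{columns }V}e_V-\sum_{\text{rows }H}e_H,\qquad
A=\bigoplus_m\KK_{e(m)},\qquad \Omega=\bigoplus_m\KK_{e(m)+\kappa}.
\]
We grade both complexes by $|m|$. The complex $A$ is a differential graded algebra, and $H_0(A)=K[X]$ by Lemma~\ref{lem:flow}. Both $A$ and $\Omega$ are complexes of modules over the standard graded polynomial ring
\[
T=\Sym\Big(\bigoplus_{\text{lines }L}C_{e_L}\Big),
\]
which maps onto $K[X]$.

\begin{Proposition}\label{prop:dual}
The complexes $A$ and $\Omega$ have finitely generated terms, and
\[
\RHom_T(A,\omega_T)\cong\Omega(-\ell)[-g],\qquad\text{where } g=\dim T-\delta .
\]
\end{Proposition}

\begin{proof}
We build a tower $Y$ of $\mathbb P^1$-bundles, starting from a point and taking the strips in order of increasing height. For strips of height $0$, let $\cH_O$ be the trivial line bundle. For a strip $O$ of positive height, pass to the bundle of rank one quotients of $\cH_{O^-}\oplus\cH_{O^+}$. Let $\cH_O$ be the tautological quotient, and regard $\alpha_O,\beta_O$ as the components of the quotient map. Write $\cH^n=\bigotimes\cH_O^{n_O}$.

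For $j\ge-1$, the direct image of $\cH_O^j$ along its step is $\Sym^j(\cH_{O^-}\oplus\cH_{O^+})$, which is zero for $j=-1$. There is no higher direct image. Pushing down can only increase the remaining exponents, so induction gives
\begin{equation}\label{eq:van}
H^0(Y,\cH^n)=C_n,\qquad H^{>0}(Y,\cH^n)=0\qquad\text{if all }n_O\ge-1.
\end{equation}

Let $p\colon W=\Spec_Y\Sym\big(\bigoplus_L\cH_{\str L}\big)\to Y$, the sum being over the lines. Each $\cH_O$ is globally generated, by induction on the height. Hence $W$ is closed in $Y\times\Spec T$, and $f\colon W\to\Spec T$ is projective.

Let $\cK$ be the Koszul complex on $W$ of the sections $q_O$, and let $N$ be their number. Its terms are sums of bundles $p^*\cH^n$, where $n$ is a sum of vectors $e_{O^\circ}-e_O$ over distinct strips of height at least $2$. Thus all $n_O\ge-1$, and $n_H\ge0$ for rows $H$. So \eqref{eq:van} applies to both $n+e(m)$ and $n+e(m)+\kappa$, and
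\[
Rf_*\cK=A,\qquad Rf_*(\cK\otimes p^*\cH^\kappa)=\Omega .
\]
This also gives finite generation.

The standard formulas for projective bundles, vector bundles and duals of Koszul complexes give $\cK^\vee\otimes\omega_W\cong\cK\otimes p^*\cH^{\kappa'}(-\ell)[-N]$, where
\[
\kappa'=\sum_{\text{height}\ge1}(e_{O^-}+e_{O^+}-2e_O)+\sum_{\text{lines}}e_L+\sum_{\text{height}\ge2}(e_O-e_{O^\circ}).
\]
We claim that $\kappa'=\kappa$. Put $d_O=e_O-e_{O^-}-e_{O^+}+e_{O^\circ}$ in height at least $2$, and $d_O=e_O$ in height $1$. For a vertical fibre $L$, inclusion--exclusion gives $e_L=\sum_\sigma d_{\str\sigma}$, where $\sigma$ runs over the subsegments of $L$ of positive length with endpoints at integer heights. Along a strip, the lines and columns crossing it alternate, beginning and ending with a line. Therefore
\[
\sum_{\text{lines}}e_L-\sum_{\text{columns}}e_V=\sum_Od_O .
\]
Since $\kappa'=\sum_Le_L-\sum_Od_O-\sum_He_H$, the claim follows.

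Finally, $\dim Y=N+\rho$, so $\dim W-N=\delta$. Grothendieck duality \cite{H} for the projective morphism $f$ between smooth varieties, which respects the grading, gives
\[
\RHom_T(Rf_*\cK,\omega_T[\dim T])\cong Rf_*(\cK^\vee\otimes\omega_W)[\dim W]\cong\Omega(-\ell)[\delta].\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:CM}
For a grid complex $X$, the following are equivalent: $X$ has expected height; $I_X$ is unmixed; $K[X]$ is Cohen--Macaulay. When they hold, $H_i(A)=0$ for $i>0$ and $\omega_{K[X]}\cong H_0(\Omega)(-\ell)$.
\end{Theorem}

\begin{proof}
After inverting all variables, $I_X$ is generated by the minors of the individual cells, whose exponent vectors are linearly independent. So $I_X$ has a minimal prime of height $c(X)$, as observed in \cite{DN2}; compare \cite{HHM}. Hence Cohen--Macaulay implies unmixed, and unmixed implies expected height.

Assume expected height, and let $F_\bullet$ be the minimal graded free resolution of the complex $A$ over $T$. It is finite and lies in nonnegative homological degrees. So does $\Omega$, and Proposition~\ref{prop:dual} yields $\Ext^i_T(A,\omega_T)=0$ for $i>g$. By minimality and Nakayama's lemma, $F_i=0$ for $i>g$.

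Each $H_i(A)$ is a module over $H_0(A)=K[X]$, so its support has codimension at least $g$. We use the acyclicity lemma \cite[Lemme~I.1.8]{PS}: over a local ring of depth at least $g$, a complex $0\to F_g\to\dots\to F_0$ of finite free modules is acyclic if its homology in positive degrees has finite length. If $\bigoplus_{i>0}H_i(A)$ were nonzero, localizing at a minimal prime of its support would contradict this lemma.

Thus $F_\bullet$ resolves $K[X]$ and has length at most its codimension $g$. So $K[X]$ is Cohen--Macaulay, with canonical module $\Ext^g_T(K[X],\omega_T)\cong H_0(\Omega)(-\ell)$.
\end{proof}

\section{Domino-stability and the proof of the main theorem}\label{sec:Gor}

Let $\cP$ be a collection of cells. Call a configuration \emph{marked} if it has exactly one point on each row and exactly one on each column. Its other points are then vertices. Its \emph{degree} is the number of its points with integer abscissa. By Lemma~\ref{lem:flow}, the module $M=H_0(\Omega)$ has the classes of marked configurations as a homogeneous basis, and the variables act by adding vertices.

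\begin{Proposition}\label{prop:cyclic}
The initial degree of $M$ is $\rho-r(\cP)$. The module $M$ is cyclic if and only if $\cP$ is domino-stable.
\end{Proposition}

\begin{proof}
The cell centres in a marked configuration form a rook configuration $\cT$. Each row missed by $\cT$ carries a point with integer abscissa, so the degree is at least $\rho-|\cT|$. Conversely, any rook configuration $\cT$ extends to a marked one of degree $\rho-|\cT|$, by adding an endpoint of each missed row and column. This proves the first statement.

Suppose that $\cP$ is domino-stable, and take $\cT$ as in Lemma~\ref{lem:stable}. We adapt the switch used in the proof of \cite[Proposition~3.3]{NQR}. Consider a marked configuration that does not contain some rook $\tau\in\cT$. Its points on the row and on the column of $\tau$ are distinct and do not belong to $\cT$. They lie in $R(\tau)\subseteq\cP$, so they can be switched, and one of the two new points is $\tau$. Repeating this, we reach a configuration consisting of $\cT$ and vertices. Hence $\cT$ generates $M$.

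Conversely, suppose that $M$ is cyclic, so that its lowest nonzero component has dimension one. Let $\cT$ consist of $r(\cP)$ rooks. If $\cT$ missed a row or a column, its two endpoints would give two extensions of $\cT$ of lowest degree. They would have different multisets of abscissae or of ordinates, and hence different classes. So $\cT$ meets every row and column, and it generates $M$.

Suppose that a rook $\tau=(\xi,\eta)$ of $\cT$ is not on a single cell. Then $R(\tau)$ contains a cell not in $\cP$. Let $z$ be the centre of this cell, and let $w=(i,a)$ be its corner farthest from $\tau$. The point $z$ is interior to the rectangle spanned by $\tau$ and $w$. The configuration
\[
\mathcal U=(\cT\setminus\{\tau\})\cup\{(i,\eta),(\xi,a)\}
\]
is marked and has degree one. It is therefore equivalent to $\cT\cup\{v\}$ for some vertex $v$. Comparing abscissae and ordinates gives $v=w$.

Now count the points lying strictly to the left of and strictly below $z$, as in the toric parametrizations of \cite{MRR}. A switch can change this number only if its rectangle contains $z$, which is impossible because $z\notin\cP$. But the numbers for $\mathcal U$ and $\cT\cup\{w\}$ differ by one, a contradiction. So all rooks of $\cT$ are on single cells, and Lemma~\ref{lem:stable} applies.
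\end{proof}

\begin{Theorem}\label{thm:Gor}
If $\hgt I_\cP=|\cP|$, then $\reg K[\cP]=r(\cP)$. For every $\cP$, conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem~\ref{A} are equivalent.
\end{Theorem}

\begin{proof}
If $\hgt I_\cP=|\cP|$, the canonical module $M(-\ell)$ has initial degree $\delta-r(\cP)$. The regularity of a standard graded Cohen--Macaulay algebra is its dimension minus this degree, so it equals $r(\cP)$.

Such an algebra is Gorenstein exactly when its canonical module is cyclic. Hence (1) and (2) are equivalent by Theorem~\ref{thm:CM} and Proposition~\ref{prop:cyclic}. The equivalence of (2) and (3) is \cite[Theorem~4.4]{NQR}.
\end{proof}

The two hypotheses of \cite[Corollary~5.1]{NQR} can now be weakened to either one of the following.

\begin{Corollary}\label{cor:either}
Suppose that $I_\cP$ is prime, or that $h_{K[\cP]}(t)=\rt_\cP(t)$. Then $K[\cP]$ is Cohen--Macaulay, and it is Gorenstein if and only if $\cP$ is domino-stable.
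\end{Corollary}

\begin{proof}
A prime ideal is unmixed. In the second case, the linear coefficients of the two polynomials are $\hgt I_\cP$ and $|\cP|$. Apply Theorems~\ref{thm:CM} and~\ref{thm:Gor}.
\end{proof}

\section{Collections with at most one hole}\label{sec:hole}

\subsection{The height}
Call $U\subseteq V(X)$ \emph{admissible} if its indicator function is a zero of $I_X$. Equivalently, $U$ meets every rectangle of $X$ in a product set. A \emph{gap} is a vertical segment of $X$ of positive length that meets $U$ exactly in its two endpoints. A \emph{gap strip} is a strip $\str\sigma$ with $\sigma$ a gap. Let $\gamma(U)$ be the number of gap strips, and $\ell(U)$ the number of lines meeting $U$.

\begin{Proposition}\label{prop:dim}
We have $\dim K[X]=\max\{\ell(U)+\gamma(U): U\text{ admissible}\}$.
\end{Proposition}

\begin{proof}
We may assume $K$ algebraically closed. The support of any zero of $I_X$ is admissible. Consider a zero with support $U$. Gaps with the same strip have the same ratio of top value to bottom value. So the zero is determined by one ratio for each gap strip and by its lowest nonzero value on each line meeting $U$.

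Conversely, assign arbitrary nonzero values to these parameters, and consider an inner $2$-minor. If one of its corners is not in $U$, both terms vanish by admissibility. Otherwise the two vertical sides meet $U$ at the same heights. They split into gaps having pairwise the same strips, so the minor vanishes. The zeros with support $U$ thus form a torus of dimension $\ell(U)+\gamma(U)$.
\end{proof}

Let $\Gamma(X)$ be the graph whose vertices are the lines and whose edges are the columns, each joining the two lines beside it. Corresponding components of $X$ and $\Gamma(X)$ have the same Euler characteristic. Hence the number of holes of a component of $X$ is the first Betti number of the corresponding component of $\Gamma(X)$.

\begin{Proposition}\label{prop:height}
A grid complex $X$ has expected height in each of the following cases:
\begin{enumerate}
\item every component of $X$ has at most one hole;
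\item no two cells of $X$ are horizontally adjacent.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:dim}, it suffices to show that $\gamma(U)\le\rho$ for every admissible $U$.

Let $O$ be a gap strip of height at least $2$. Let $t(O)$ and $b(O)$ be the strips of height $1$ containing its top and bottom layers. Since $U$ meets each strip in a product set, $t(O)$ meets $U$ only in its upper side and $b(O)$ only in its lower side. A gap strip of height $1$ meets $U$ in both sides. These three kinds of rows are therefore distinct.

Let $G$ be the multigraph whose vertices are the rows $t(O)$ and $b(O)$, with one edge joining them for each gap strip $O$ of height at least $2$. Its cycles play a role similar to that of the zig-zag walks in \cite{MRR}. It remains to prove that $|E(G)|\le|V(G)|$.

The lines and columns crossing a strip $O$ form a path $\pi(O)$ in $\Gamma(X)$. For an edge $O$ of $G$, this path lies in both $\pi(t(O))$ and $\pi(b(O))$.

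\smallskip
\noindent\textbf{Claim.} Distinct edges $O_1,O_2$ at the same vertex of $G$ have disjoint paths.

Say $t(O_1)=t(O_2)$, and let the vertical extents be $[a_1,b]$ and $[a_2,b]$. Suppose a line crosses both strips. Then $a_1\ne a_2$, say $a_1<a_2$, and the part of $O_1$ at height at least $a_2$ lies in $O_2$. A gap $\{k\}\times[a_1,b]$ in $O_1$ has $(k,b)\in U$ and $(k,a_2)\notin U$. This is impossible, because $U\cap O_2$ is a product set with ordinates $\{a_2,b\}$. The case of bottom rows is symmetric, and the claim follows.

\smallskip
In case (2), at most two lines cross each row. By the claim, every vertex of $G$ has degree at most $2$, and we are done.

In case (1), take disjoint copies of the paths $\pi(H)$ for $H\in V(G)$. For each edge $O$, glue $\pi(t(O))$ to $\pi(b(O))$ along $\pi(O)$. By the claim, the resulting graph $\widehat G$ has Euler characteristic $|V(G)|-|E(G)|$.

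The natural map $\widehat G\to\Gamma(X)$ is locally injective. Indeed, two edges at one vertex with the same image would be copies of a column that crosses both $t(O)$ and $b(O)$ and lies beside a line crossing $O$. Such a column crosses $O$, so its two copies were glued. A locally injective map of graphs is injective on fundamental groups \cite{St}. Every component of $\widehat G$ therefore has cyclic fundamental group, and hence nonnegative Euler characteristic.
\end{proof}

\subsection{The $h$-polynomial}
Shrink $X$ first vertically and then horizontally:
\[
X'=\{(\xi,\eta):\{\xi\}\times[\eta-\tfrac12,\eta+\tfrac12]\subseteq X\},\qquad
X''=\{(\xi,\eta):[\xi-\tfrac12,\xi+\tfrac12]\times\{\eta\}\subseteq X'\}.
\]
These are grid complexes for translated lattices. The vertices of $X'$ are the midpoints of the vertical edges of $X$, and those of $X''$ are the centres of its cells. Strips of $X$ of height $h\ge1$ correspond to strips of $X'$ of height $h-1$, compatibly with $O\mapsto O^\pm$. In particular, the rows of $X$ are the horizontal lines of $X'$.

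Let $N(m)$ be the number of classes of configurations of vertices of $X$ with $m_L$ points on each line $L$. Let $N'(k)$ be the number of classes of configurations of vertices of $X'$ with $k_L$ points on each line $L$ of $X$ and at most one point on each row of $X$. For a rectangle, the next lemma is Pfaff's transformation of the hypergeometric series.

\begin{Lemma}\label{lem:pfaff}
If $X$ and $X'$ have expected height, then
\[
N(m)=\sum_kN'(k)\prod_L\binom{m_L}{k_L}.
\]
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:CM}, $N(m)$ is the Euler characteristic of $\KK_{e(m)}$. Introduce a variable $z_O$ for each strip of positive height, and put $z_O=1$ in height $0$. Define operators $\Phi_O$, linear over the variables other than $z_O$, by
\[
\sum_{j\ge0}\Phi_O(z_O^j)s^j=
\begin{cases}
\dfrac{1-sz_{O^\circ}}{(1-sz_{O^-})(1-sz_{O^+})}&\text{in height at least }2,\\[3mm]
(1-s)^{-2}&\text{in height }1.
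\end{cases}
\]
The operator $\Phi_O$ accounts for the powers of $\alpha_O$ and $\beta_O$ and for the Koszul generator of $q_O$, if there is one. Applying all the $\Phi_O$, in order of decreasing height, to $\prod_Lz_{\str L}^{m_L}$ therefore gives $N(m)$.

Put $w_O=z_O-1$ and $s=u/(1+u)$. From $1-sz_O=(1-uw_O)/(1+u)$ we obtain
\[
\sum_{j\ge0}\Phi_O(w_O^j)u^j=
\begin{cases}
\dfrac{1-uw_{O^\circ}}{(1-uw_{O^-})(1-uw_{O^+})}&\text{in height at least }2,\\[3mm]
1+u&\text{in height }1.
\end{cases}
\]
Note that $w_{O^\circ}=0$ in height $2$. So, in the variables $w$, the operators of height at least $2$ are exactly those attached to $X'$, refined so that $w_H$ records the number of points on the horizontal line $H$ of $X'$.

The complex $A$ of $X'$ is also acyclic. These operators therefore send $\prod_Lw_{\str L}^{k_L}$ to the generating polynomial of the classes of vertex configurations of $X'$ with $k_L$ points on each $L$. If $k_L>0$ for a line of length zero, both expressions vanish. The operators of height $1$ then send squarefree monomials to $1$ and all others to $0$, which gives $N'(k)$. Expanding $\prod_L(1+w_{\str L})^{m_L}$ finishes the proof.
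\end{proof}

\begin{Proposition}\label{prop:h}
If $\cP$, $\cP'$ and $\cP''$ have expected height, then $h_{K[\cP]}(t)=\rt_\cP(t)$.
\end{Proposition}

\begin{proof}
For a set $F$ of rows, let $\nu(F)$ count the classes of vertex configurations of $\cP'$ with one point on each row of $F$ and no other points. Let $\rt(F)$ count the classes of rook configurations occupying exactly the rows in $F$. Applying Lemma~\ref{lem:pfaff} to $\cP'$ with the two axes interchanged gives $\nu(F)=\sum_{F_0\subseteq F}\rt(F_0)$.

Put $u=t/(1-t)$. Since $\sum_m\binom mkt^m=u^k/(1-t)$, Lemma~\ref{lem:pfaff} for $\cP$ shows that the Hilbert series of $K[\cP]$ is
\[
\frac1{(1-t)^\ell}\sum_F\nu(F)u^{|F|}
=\frac1{(1-t)^\ell}\sum_{F_0}\rt(F_0)u^{|F_0|}(1+u)^{\rho-|F_0|}
=\frac{\rt_\cP(t)}{(1-t)^{\delta}}.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:onehole}
Suppose that every weakly connected component of $\cP$ has at most one hole. Then $K[\cP]$ is Cohen--Macaulay, $\hgt I_\cP=|\cP|$, $h_{K[\cP]}(t)=\rt_\cP(t)$ and $\reg K[\cP]=r(\cP)$. Moreover, $K[\cP]$ is Gorenstein if and only if $\cP$ is domino-stable.
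\end{Theorem}

\begin{proof}
For any $X$, the vertical fibres of $X'$ are obtained by shortening the fibres of $X$ of positive length. So $\Gamma(X')$ is a subgraph of $\Gamma(X)$. Hence every component of $\cP'$ has at most one hole. Interchanging the axes gives the same for $\cP''$. By Proposition~\ref{prop:height}, all three complexes have expected height. Now apply Proposition~\ref{prop:h} and Theorems~\ref{thm:CM} and~\ref{thm:Gor}.
\end{proof}

Recall that $\cP$ is \emph{thin} if it contains no $2\times2$ square. For thin collections we can decide (R) with any number of holes.

\begin{Corollary}\label{cor:thin}
A thin collection $\cP$ satisfies $h_{K[\cP]}(t)=\rt_\cP(t)$ if and only if $K[\cP]$ is Cohen--Macaulay.
\end{Corollary}

\begin{proof}
The complex $\cP'$ has no horizontally adjacent cells, and $\cP''$ has no cells. Both have expected height by Proposition~\ref{prop:height}(2). Apply Theorem~\ref{thm:CM}, Proposition~\ref{prop:h} and Corollary~\ref{cor:either}.
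\end{proof}

\section{A counterexample and open problems}\label{sec:example}

Let $\cP$ consist of the $36$ cells below, black and white. The entry at $(i,a)$ stands for the cell $[i,i+1]\times[a,a+1]$.
\[
\newcommand{\wc}{\square}\newcommand{\bc}{\blacksquare}
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccc}
7&   &   &   &   &   &\bc&   &   &   \\
6&   &   &   &\bc&   &\wc&\bc&   &   \\
5&   &   &\wc&\wc&\bc&\wc&\wc&   &   \\
4&\bc&\wc&\wc&   &   &\wc&\wc&\wc&\bc\\
3&   &\bc&\wc&   &\bc&\wc&   &\bc&   \\
2&\bc&\wc&\wc&   &   &\wc&\wc&\wc&\bc\\
1&   &   &\wc&\bc&\wc&\wc&\wc&   &   \\
0&   &   &\bc&   &\bc&   &\bc&   &   \\ \hline
 &0&1&2&3&4&5&6&7&8
\end{array}
\]
This is a polyomino with $65$ vertices, $14$ lines, $15$ rows and $15$ columns. It has two holes. One is the cell $(6,3)$, and the other consists of the cells $(3,2),(4,2),(3,3),(3,4),(4,4)$.

\begin{Theorem}\label{thm:example}
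The polyomino $\cP$ is domino-stable, but $\hgt I_\cP\le35$. Over every field, $K[\cP]$ is not Cohen--Macaulay, hence not Gorenstein, and $h_{K[\cP]}(t)\ne\rt_\cP(t)$.
\end{Theorem}

\begin{proof}
There is exactly one black cell in each row and each column. Every black cell other than $(1,3)$ and $(6,6)$ is alone in its row or in its column, so it is single. For these two cells, $R(C)$ is $[1,3]\times[2,5]$ and $[5,7]\times[4,7]$, respectively, and both rectangles lie in $\cP$. By Lemma~\ref{lem:stable}, $\cP$ is domino-stable.

Let $U$ consist of the vertices outside the box $[2,7]\times[2,5]$, together with the vertices $(4,3)$ and $(4,4)$. We check that $U$ is admissible. Every cell of $\cP$ lies in one of the bands $[2,7]\times\RR$ and $\RR\times[2,5]$, and hence so does every nondegenerate inner rectangle. The vertices of such a rectangle outside the box form a product set. An inner rectangle containing $(4,3)$ or $(4,4)$ lies in $[4,6]\times[3,4]$, which meets $U$ exactly in its left side. Thus $U$ is admissible.

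All $14$ lines meet $U$. Apart from $[2,7]\times[1,2]$ and $[2,7]\times[5,6]$, every row contains a vertical unit edge with both ends in $U$. This gives $13$ gap strips. There are three more:
\[
[2,3]\times[1,6],\qquad[5,6]\times[1,6],\qquad\{7\}\times[1,6].
\]
By Proposition~\ref{prop:dim}, $\dim K[\cP]\ge14+16=30$, so $\hgt I_\cP\le65-30=35$. The remaining assertions follow from Theorem~\ref{thm:CM} and Corollary~\ref{cor:either}.
\end{proof}

If one asks only for the failure of (H) and (R), there is a smaller weakly connected example. Take the $15$ cells
\[
(i,0),\ (i,4),\ (0,i),\ (4,i)\quad(i=1,2,3),\qquad(3,1),\ (3,3),\ (2,2).
\]
Every inner interval has a side whose two endpoints lie in $\{1,2,3,4\}^2\setminus\{(2,2),(2,3)\}$. The ideal is therefore contained in one generated by $14$ variables.

Our results leave two points undecided. Proposition~\ref{prop:h} needs expected height for $\cP'$ and $\cP''$ as well as for $\cP$, and our computation of the regularity needs the Cohen--Macaulay property.

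\begin{Question}
Does $h_{K[\cP]}(t)=\rt_\cP(t)$ hold whenever $K[\cP]$ is Cohen--Macaulay? Does $\reg K[\cP]=r(\cP)$ hold when it is not?
\end{Question}

\end{document}
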